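\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rstr}{{\upharpoonright}}
\newcommand{\leB}{\leqslant_B}
\newcommand{\Baire}{\mathcal{N}}

\title{Cancellation Laws for Borel Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For analytic equivalence relations $E$ and $F$, write $E\leB F$ if $E$ is Borel reducible to $F$, and $E\sim_BF$ if each is reducible to the other. The $\sim_B$-classes are called Borel cardinals. We prove that they form a surjective cardinal algebra in the sense of Jin and Shen. Hence $m\cdot E\sim_Bm\cdot F$ implies $E\sim_BF$ for all analytic equivalence relations and all $m\geqslant1$. Kechris and Macdonald had obtained this law for countable Borel equivalence relations and related classes, which form cardinal algebras. We show that Borel cardinals in general do not form a cardinal algebra, and that inequalities cannot be divided: there are Borel equivalence relations with $\aleph_0\cdot E\leB2\cdot F$ and $E\nleqslant_BF$. Interpolation and the existence of suprema of increasing sequences fail as well. We also show that the countable Borel equivalence relations form neither an upper nor a lower semilattice.
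\end{abstract}

\maketitle

\section{Introduction and definitions}

Tarski's cardinal algebras~\cite{Tarski1949b} isolate the laws of cardinal addition that do not depend on the full axiom of choice. Consider a set with an everywhere defined binary operation $+$, a neutral element for $+$, and an everywhere defined operation $\sum$ on $\omega$-sequences, such that
\[
\sum_na_n=a_0+\sum_na_{n+1}\qquad\text{and}\qquad\sum_n(a_n+b_n)=\sum_na_n+\sum_nb_n.
\]
These are Tarski's postulates I--V. Three further postulates concern us.
\begin{description}
\item[VI (Refinement)] If $a+b=\sum_nc_n$, then each $c_n$ can be written as $a_n+b_n$ in such a way that $a=\sum_na_n$ and $b=\sum_nb_n$.
\item[VI' (Finite refinement)] If $a_1+a_2=b_1+b_2$, then there are $c_{ij}$ with $a_i=c_{i1}+c_{i2}$ and $b_j=c_{1j}+c_{2j}$ for $i,j\in\{1,2\}$.
\item[VII (Remainder)] If $a_n=a_{n+1}+b_n$ for all $n$, then there is a $c$ with $a_m=c+\sum_{n\geqslant m}b_n$ for all $m$.
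\end{description}
The system is a \emph{cardinal algebra} if VI and VII hold. Following Jin and Shen~\cite{JinShen}, it is a \emph{surjective cardinal algebra} if VI' and VII hold. The latter notion is due to Bhaskara Rao and Shortt and to Wehrung, who call it a weak cardinal algebra. We shall use their cancellation theorem (\cite[p.~157]{Rao1992}, \cite[Proposition~2.9]{Wehrung1992}):
\begin{equation}\label{cancel}
\text{in a surjective cardinal algebra, $m\cdot a=m\cdot b$ and $m\geqslant1$ imply $a=b$.}
\end{equation}

The difference between the two notions appears when the Cantor--Bernstein theorem is unavailable. Identify two sets when each is a surjective image of a subset of the other. Truss~\cite{Truss1984} proved without choice that the resulting surjective cardinals satisfy the cancellation law, and asked whether they form a cardinal algebra. Jin and Shen~\cite{JinShen} showed that they form a surjective cardinal algebra under countable choice, and that VI can fail.

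The same question arises for the definable cardinals of descriptive set theory. Let $E$ and $F$ be analytic equivalence relations on standard Borel spaces $X$ and $Y$. A \emph{Borel reduction} is a Borel map $f:X\to Y$ such that $x\,E\,x'$ if and only if $f(x)\,F\,f(x')$. We write $E\leB F$ if there is one, and $E\sim_BF$ if $E\leB F\leB E$. A \emph{Borel cardinal} is a $\sim_B$-class. Borel cardinals are added by taking disjoint unions. A Borel equivalence relation is \emph{countable} if its classes are countable, and \emph{essentially countable} if it is Borel reducible to a countable one.

Kechris and Macdonald~\cite{KM2016} discovered that the Borel cardinals of countable Borel equivalence relations form a cardinal algebra. They deduced the following laws for this class, where $m\geqslant1$.
\begin{description}
\item[L1] If $m\cdot E\sim_Bm\cdot F$, then $E\sim_BF$.
\item[L2] Either $E\sim_B2\cdot E$, or $E<_B2\cdot E<_B3\cdot E<_B\cdots$.
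\item[L3] If $m\cdot E\leB m\cdot F$, then $E\leB F$.
\item[L4] If $E_i\leB F_j$ for all $i,j$ in countable index sets, then there is an $H$ with $E_i\leB H\leB F_j$ for all $i,j$.
\item[L5] Every $\leB$-increasing sequence has a least upper bound.
\end{description}
Their method covers larger classes too, but it needs the range of a reduction to have a Borel saturation on which the reduction can be inverted. Hjorth~\cite{Hjorth2005} showed that this fails for general Borel equivalence relations. To our knowledge, none of L1--L5 had been decided in that generality.

We decide all five. Borel cardinals form a surjective cardinal algebra, so \emph{L1 and L2 hold for all analytic equivalence relations}. This includes all isomorphism relations on Borel classes of countable structures. On the other hand, \emph{VI, L3, L4 and L5 fail}, already for essentially countable Borel equivalence relations. The failure of L3 is extreme: $\aleph_0\cdot E\leB2\cdot F$ does not imply $E\leB F$. Thus Bernstein's division theorem for equalities has a Borel version, whereas the Lindenbaum--Tarski theorem for inequalities~\cite{Tarski1949a} has none. Finally, Chen and Kechris~\cite{CK2018} found a large sublattice in the reducibility order on countable Borel equivalence relations. We show that the whole order is not a lattice.

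The positive part follows the plan of \cite[Section~2]{JinShen}, which builds on~\cite{Truss1984}. Their arguments take images and preimages freely. We may only follow a reduction forwards, and we make up for this with analytic separation. The negative part uses a rigid family of equivalence relations to code descriptive set theory, an idea of Adams and Kechris~\cite{AK2000}. Following Hjorth~\cite{Hjorth2005}, we attach to this family witnesses that cannot be chosen in a Borel way. The main new step is a diagonal argument which turns a reduction between such relations into a Borel matching. The determinacy method of Marks~\cite{Marks2016} then applies.

Section~2 contains the positive results. Section~3 translates matching problems into Borel cardinals, Section~4 gives the counterexamples, and Section~5 lists some questions. We work in $\mathsf{ZFC}$ and refer to~\cite{Kechris1995} for classical descriptive set theory.

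\section{Borel cardinals form a surjective cardinal algebra}

A \emph{space} is a quotient $X/E$, given together with a standard Borel space $X$ and an analytic equivalence relation $E$ on $X$. A subset of $X/E$ is \emph{Borel} or \emph{analytic} if its preimage in $X$ is. A Borel subset of a space is again a space. A map between spaces is \emph{Borel} if it is induced by a Borel map between the underlying standard Borel spaces. An \emph{embedding} is an injective Borel map, that is, a map induced by a Borel reduction. We write $A\leqslant B$ if $A$ embeds into $B$, and $A\sim B$ if $A\leqslant B\leqslant A$. The symbols $+$ and $\sum$ denote disjoint unions.

Borel maps can be composed, and glued along countable Borel partitions. Under a Borel map, the preimage of a Borel set is Borel and the image of a Borel set is analytic. We begin with the well-known invariant form of Lusin's separation theorem.

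\begin{lemma}\label{sep}
If $S$ and $T$ are disjoint analytic subsets of a space, then some Borel subset contains $S$ and is disjoint from $T$.
\end{lemma}
\begin{proof}
Regard $S$ and $T$ as invariant subsets of $X$. Put $D_0=S$. If $D_n$ is analytic and disjoint from $T$, so is its $E$-saturation. By Lusin's theorem, this saturation lies in a Borel set $D_{n+1}$ disjoint from $T$. Then $\bigcup_{n\geqslant1}D_n$ is invariant and Borel.
\end{proof}

\begin{definition}
$A$ \emph{absorbs} $P$ if $A+P\leqslant A$.
\end{definition}

This depends only on the $\sim$-classes of $A$ and $P$. If $A$ absorbs $P$, then $A+B$ absorbs $P'$ for every $B$ and every $P'\leqslant P$.

\begin{lemma}\label{hotel}
If $A$ absorbs $P$, then there is a Borel $D\subseteq A$ such that $D$ absorbs $P$ and $A\setminus D\sim A$.
\end{lemma}
\begin{proof}
Let $f:A+P\to A$ be an embedding and put $D_{-1}=P$. We construct pairwise disjoint Borel sets $D_0,D_1,\ldots\subseteq A$ with $f^{-1}[D_n]=D_{n-1}$.

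Suppose that $D_k$ has been defined for $k<n$. For $0\leqslant k<n$, the set $f[D_{n-1}]$ is disjoint from $D_k$, because $f^{-1}[D_k]=D_{k-1}$ is disjoint from $D_{n-1}$. As $f$ is injective, $f[D_{n-1}]$ is therefore disjoint from the analytic set
\[
f[(A+P)\setminus D_{n-1}]\cup\bigcup_{0\leqslant k<n}D_k.
\]
By Lemma~\ref{sep}, choose a Borel $D_n\subseteq A$ which contains $f[D_{n-1}]$ and is disjoint from this set.

Let $D=\bigcup_{n\geqslant0}D_{2n}$. Using $f$ on $P$ and $f^2$ on $D$, we embed $D+P$ into $D$. Using $f^{n+1}$ on $D_n$ for $n\geqslant0$, and the identity on the rest of $A$, we embed $A$ into $A\setminus D$.
\end{proof}

\begin{corollary}\label{absorb}
If $A$ absorbs $P_n$ for every $n\in\omega$, then $A$ absorbs $\sum_nP_n$.
\end{corollary}
\begin{proof}
Put $A_0=A$. Given a Borel $A_n\subseteq A$ with $A_n\sim A$, use Lemma~\ref{hotel} to find a Borel $C_n\subseteq A_n$ which absorbs $P_n$ and such that $A_{n+1}=A_n\setminus C_n\sim A$. The sets $C_n$ are pairwise disjoint, so their union absorbs $\sum_nP_n$. Hence so does $A$.
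\end{proof}

Let $h:Z\to Z$ be an embedding and let $D\subseteq Z$ be Borel. Let $Z_D$ be the Borel set of all $z$ such that $h^n(z)\in D$ for infinitely many $n$. Define the Borel map $r_D:Z_D\to Z_D\cap D$ by $r_D(z)=h^n(z)$, where $n\geqslant1$ is least with $h^n(z)\in D$. Then
\begin{equation}\label{return}
\text{$r_D$ is injective on $Z_D\cap\bigl(D\cup(Z\setminus h[Z])\bigr)$.}
\end{equation}
Indeed, let $z,z'$ be points of this set with the same image, and with return times $n\leqslant n'$. Then $z=h^{n'-n}(z')$. If $n<n'$, then $z\in h[Z]$, so $z\in D$, which contradicts the minimality of $n'$. Hence $z=z'$.

The next two lemmas are the Borel counterparts of the two partition lemmas in \cite[Section~2]{JinShen}. The first goes back to \cite[Lemma~2.3]{Truss1984}.

\begin{lemma}\label{key}
If $A+B\sim C$, then there are Borel partitions
\[
A=A'\cup P,\qquad B=B'\cup Q,\qquad C=\tilde A\cup\tilde B
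\]
such that $\tilde A\sim A'$, $\tilde B\sim B'$, $A'$ absorbs $Q$, and $B'$ absorbs $P$.
\end{lemma}
\begin{proof}
Let $Z=A+B$, let $f:Z\to C$ and $g:C\to Z$ be embeddings, and put $h=g\circ f$. Partition $Z$ into Borel sets as follows. Put $z$ in $Z_0$ if $h^n(z)\in A$ for all large $n$, in $Z_1$ if $h^n(z)\in B$ for all large $n$, and in $Z_2$ otherwise. Since $h[Z_i]\subseteq Z_i$, the maps $f$ and $g$ show that $Z_i\sim g^{-1}[Z_i]$. Define
\begin{align*}
P&=A\cap Z_1,& A'&=A\setminus P,& \tilde A&=g^{-1}[Z_0]\cup g^{-1}[A\cap Z_2],\\
Q&=B\cap Z_0,& B'&=B\setminus Q,& \tilde B&=g^{-1}[Z_1]\cup g^{-1}[B\cap Z_2].
\end{align*}
By symmetry it suffices to check the claims about $A'$.

Let $X=\bigcap_{n\geqslant0}h^{-n}[A]$. The sets $h^{-n}[X]$ increase with $n$, and their union is $Z_0$. Since $h^{n+1}$ embeds $h^{-(n+1)}[X]$ into $X$, the space $X$ absorbs $h^{-(n+1)}[X]\setminus h^{-n}[X]$. By Corollary~\ref{absorb}, $Z_0\leqslant X\subseteq A\cap Z_0$. As $Z_0=(A\cap Z_0)\cup Q$, it follows that $A'$ absorbs $Q$ and that
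\[
A\cap Z_0\sim Z_0\sim g^{-1}[Z_0].
\]

The map $g$ embeds $g^{-1}[A\cap Z_2]$ into $A\cap Z_2$. Conversely, for $z\in A\cap Z_2$ let $u(z)=f(h^{n-1}(z))$, where $n\geqslant1$ is least with $h^n(z)\in A$. Then $u$ is Borel and $g\circ u$ agrees with $r_A$. By \eqref{return}, $u$ embeds $A\cap Z_2$ into $g^{-1}[A\cap Z_2]$. Since $A'=(A\cap Z_0)\cup(A\cap Z_2)$, we get $A'\sim\tilde A$.
\end{proof}

\begin{lemma}\label{split}
If $D_1+D_2$ absorbs $Q$, then there is a Borel partition $Q=Q_1\cup Q_2$ such that $D_i$ absorbs $Q_i$ for $i=1,2$.
\end{lemma}
\begin{proof}
Let $Z=D_1+D_2+Q$ and let $h:Z\to Z$ be an embedding whose range is disjoint from $Q$. Put $Q_1=Q\cap Z_{D_1}$ and $Q_2=Q\setminus Q_1$, so that $Q_2\subseteq Z_{D_2}$. Use $r_{D_i}$ on $Q_i\cup(D_i\cap Z_{D_i})$ and the identity on $D_i\setminus Z_{D_i}$. By \eqref{return}, this embeds $D_i+Q_i$ into $D_i$.
\end{proof}

\begin{corollary}\label{refine}
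If $A_1+A_2\sim B_1+B_2$, then there are spaces $C_{ij}$ with $A_i\sim C_{i1}+C_{i2}$ and $B_j\sim C_{1j}+C_{2j}$ for $i,j\in\{1,2\}$.
\end{corollary}
\begin{proof}
Lemma~\ref{key} gives Borel partitions $A_i=A_i'\cup P_i$ and $B_1+B_2=\tilde A_1\cup\tilde A_2$ such that $\tilde A_i\sim A_i'$ and $\tilde A_i$ absorbs $P_{3-i}$. Let $D_{ij}=\tilde A_i\cap B_j$. By Lemma~\ref{split}, there are Borel partitions $P_i=P_{i1}\cup P_{i2}$ such that $D_{3-i,j}$ absorbs $P_{ij}$. Put $C_{ij}=D_{ij}+P_{ij}$. Then $C_{i1}+C_{i2}\sim\tilde A_i+P_i\sim A_i$, and
\[
C_{1j}+C_{2j}\sim(D_{1j}+P_{2j})+(D_{2j}+P_{1j})\sim D_{1j}+D_{2j}\sim B_j.\qedhere
\]
\end{proof}

\begin{lemma}\label{remainder}
If $A_n\sim A_{n+1}+B_n$ for all $n$, then there is a space $C$ with $A_m\sim C+\sum_{n\geqslant m}B_n$ for all $m$.
\end{lemma}
\begin{proof}
We work inside $\sum_nA_n$ and define Borel sets $G_n\subseteq A_0\cup\dots\cup A_n$ with $G_n\sim A_n$. Put $G_0=A_0$. Given $G_n$, apply Lemma~\ref{key} to $A_{n+1}+B_n\sim G_n$. We obtain Borel partitions
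\[
A_{n+1}=A'_{n+1}\cup P_n,\qquad B_n=B_n'\cup Q_n,\qquad G_n=\tilde A_{n+1}\cup\tilde B_n
\]
such that $\tilde A_{n+1}\sim A'_{n+1}$, $\tilde B_n\sim B_n'$, and $A_{n+1}+B_n$ absorbs $P_n+Q_n$. Put $G_{n+1}=\tilde A_{n+1}\cup P_n$.

Let $D_m=G_m\cup\bigcup_{n\geqslant m}P_n$. This is a disjoint union, and $D_m$ is the disjoint union of $D_{m+1}$ and $\tilde B_m$. So, with $C=\bigcap_mD_m$, the set $D_m$ is partitioned into $C$ and the sets $\tilde B_n$ for $n\geqslant m$. Hence
\[
C+\sum_{n\geqslant m}B_n\sim D_m+\sum_{n\geqslant m}Q_n\sim A_m+\sum_{n\geqslant m}(P_n+Q_n).
\]
For $n\geqslant m$ we have $A_m\sim A_{n+1}+B_m+\dots+B_n$, so $A_m$ absorbs $P_n+Q_n$. Corollary~\ref{absorb} finishes the proof.
\end{proof}

\begin{theorem}\label{main}
The Borel cardinals of analytic equivalence relations form a surjective cardinal algebra. The same holds for every nonempty subclass closed under countable disjoint unions and under restriction to invariant Borel sets, in particular for the Borel equivalence relations.
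\end{theorem}
\begin{proof}
Postulates I--V are immediate, with the empty space as zero. Corollary~\ref{refine} and Lemma~\ref{remainder} give VI' and VII. The spaces constructed in their proofs are Borel subsets of countable sums of the given spaces.
\end{proof}

\begin{corollary}\label{laws}
Let $E$ and $F$ be analytic equivalence relations and let $m\geqslant1$. If $m\cdot E\sim_Bm\cdot F$, then $E\sim_BF$. If $(m+1)\cdot E\leB m\cdot E$, then $E\sim_B2\cdot E\sim_B\aleph_0\cdot E$.
\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{main} and \eqref{cancel}. In the second, $m\cdot E$ absorbs $E$, so $m\cdot(2\cdot E)\sim_Bm\cdot E$. Hence $2\cdot E\sim_BE$, and Corollary~\ref{absorb} applies.
\end{proof}

\section{Matching problems as Borel cardinals}

Let $\Gamma=\mathrm{SL}_3(\mathbb{Z})$ act on $2^\Gamma$ by $(\gamma w)(\delta)=w(\gamma^{-1}\delta)$, and let $R$ be the orbit equivalence relation. Put $I=(0,\frac12)$. For $x\in I$, let $\mu_x$ be the product measure under which each coordinate equals $1$ with probability $x$. This action is mixing, so every infinite subgroup of $\Gamma$ acts ergodically. The group $\Gamma$ has property~(T) and is residually finite, so the following two theorems apply.
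\begin{description}
\item[Popa~\cite{Popa2007}] For every Borel cocycle $\alpha$ from the action on $(2^\Gamma,\mu_x)$ into a countable group $\Lambda$, there are a Borel $b:2^\Gamma\to\Lambda$ and a homomorphism $\rho:\Gamma\to\Lambda$ with $\alpha(\gamma,w)=b(\gamma w)^{-1}\rho(\gamma)b(w)$ almost everywhere.
\item[Bowen~\cite{Bowen2010}] If the actions on $(2^\Gamma,\mu_x)$ and $(2^\Gamma,\mu_{x'})$ are isomorphic, then the distributions $(x,1-x)$ and $(x',1-x')$ have the same entropy. For $x,x'\in I$ this means that $x=x'$.
\end{description}

Let $W_x$ be the set of all $w\in2^\Gamma$ with trivial stabilizer such that
\[
\lim_{n\to\infty}\frac1n\bigl|\{i<n\mid\gamma^iw\in C\}\bigr|=\mu_x(C)
\]
for every clopen $C$ and every $\gamma\in\Gamma$ of infinite order. The set $\{(x,w)\mid w\in W_x\}$ is Borel. Each $W_x$ is invariant, and is $\mu_x$-conull by the ergodic theorem. By dominated convergence, $\mu_x$ is the only Borel probability measure on $W_x$ invariant under a given element of infinite order.

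The next lemma is a variant of the rigidity arguments of Thomas~\cite{Thomas2002,Thomas2009}.

\begin{lemma}\label{rigid}
Let $N\subseteq W_x$ be an invariant $\mu_x$-conull Borel set, and let $\varphi:N\to W_{x'}$ be a Borel reduction of $R\rstr N$ to $R$. Then $x'=x$, and the saturation of $\varphi[N]$ is $\mu_x$-conull.
\end{lemma}
\begin{proof}
The action on $W_{x'}$ is free, so $\varphi(\gamma w)=\alpha(\gamma,w)\varphi(w)$ defines a Borel cocycle $\alpha$ into $\Gamma$. Take $b$ and $\rho$ from Popa's theorem and put $\psi(w)=b(w)\varphi(w)$. After shrinking $N$, the map $\psi$ is a reduction with $\psi(\gamma w)=\rho(\gamma)\psi(w)$ for all $\gamma$ and all $w\in N$.

The fibers of $\psi$ are countable, so $\psi$ is not almost everywhere constant. By mixing, $\ker\rho$ is finite. A finite normal subgroup of $\Gamma$ commutes with a nonzero power of each elementary matrix, so it consists of scalar matrices and is trivial. Thus $\rho$ is injective.

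Suppose that $\psi(w')=\delta\psi(w)$. Since $\psi$ is a reduction, $w'=\gamma w$ for some $\gamma$, and $\rho(\gamma)=\delta$ by freeness. Taking $\delta=1$, we see that $\psi$ is injective. The measure $\psi_*\mu_x$ is carried by $W_{x'}$ and is invariant under $\rho[\Gamma]$, so it equals $\mu_{x'}$. Hence $\psi[N]$ is $\mu_{x'}$-conull. In particular, it meets $\delta\psi[N]$ for every $\delta\in\Gamma$, so $\rho$ is surjective by the same observation.

Now $w\mapsto\psi(w)\circ\rho$ is an isomorphism between the actions on $(2^\Gamma,\mu_x)$ and $(2^\Gamma,\mu_{x'})$. By Bowen's theorem, $x=x'$. Finally, $\psi[N]$ lies in the saturation of $\varphi[N]$.
\end{proof}

\begin{definition}
An \emph{$x$-sheet} in a space $A$ is an embedding $\varphi:N/R\to A$, where $N\subseteq W_x$ is an invariant $\mu_x$-conull Borel set. Two $x$-sheets \emph{overlap} if their ranges still meet whenever both are restricted to a common invariant conull Borel set.
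\end{definition}

If $f:A\to B$ is an embedding, then $\varphi$ and $\varphi'$ overlap if and only if $f\circ\varphi$ and $f\circ\varphi'$ do.

Let $V$ and $Y$ be standard Borel spaces and let $S\subseteq V\times I\times Y$ be Borel. Let $M(S)$ be the quotient of
\[
\{(v,x,y,w)\mid(v,x,y)\in S\text{ and }w\in W_x\}
\]
by the relation that identifies $(v,x,y,w)$ with $(v,x,y',w')$ whenever $w\,R\,w'$. This relation is Borel. Forgetting $y$ shows that it is essentially countable, and it is countable if $Y$ is a singleton.

We say that $v$ is \emph{present at $x$} if $(v,x,y)\in S$ for some $y$, and we call such a $y$ a \emph{witness}. The points of $M(S)$ are thus the triples $(v,x,[w])$ with $v$ present at $x$ and $w\in W_x$. For $v$ present at $x$, define $\varphi_{v,x}([w])=(v,x,[w])$. Fixing any witness shows that $\varphi_{v,x}$ is an $x$-sheet.

\begin{lemma}\label{index}
For every $x$-sheet in $M(S)$ there is a unique $v$, called its \emph{index}, such that almost all of its values have the form $(v,x,[w])$. Two $x$-sheets in $M(S)$ overlap if and only if they have the same index.
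\end{lemma}
\begin{proof}
By ergodicity, the first two coordinates of the sheet have a constant value $(v,x')$ on an invariant conull Borel set. On that set, the last coordinate of a Borel lifting is a reduction into $R\rstr W_{x'}$. By Lemma~\ref{rigid}, $x'=x$, and every restriction of the sheet to an invariant conull Borel set takes the value $(v,x,[w])$ for almost all $w$. Both claims follow.
\end{proof}

Let $f:M(S)\to M(S')$ be an embedding. For $v$ present at $x$, let $f_x(v)$ be the index of $f\circ\varphi_{v,x}$. By Lemma~\ref{index}, $f_x$ is injective, and its values are present at $x$.

We now choose the witnesses. Let $K=\omega\times2^\omega$, and let $\mathcal{U}\subseteq I\times(I\times K)$ be an analytic set whose sections include all analytic subsets of $I\times K$. Put $U=\{(x,k)\mid(x,x,k)\in\mathcal{U}\}$. Then
\begin{equation}\label{diag}
\text{for every Borel $B\subseteq I\times K$ there is an $x\in I$ with $U_x=B_x$,}
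\end{equation}
since we may take any $x$ with $\mathcal{U}_x=B$. Fix a Borel set $P\subseteq I\times K\times\Baire$ that projects onto $U$, where $\Baire=\omega^\omega$.

\begin{definition}
A \emph{labelled set} is a standard Borel space $V$ with a Borel set $s\subseteq V\times K$ such that each section $s(v)$ is a partial function from $\omega$ to $2^\omega$, and each $k\in K$ belongs to $s(v)$ for only countably many $v$. A \emph{matching} from $(V,s)$ to $(V',s')$ is a Borel injection $\iota:V\to V'$ with $s'(\iota(v))\subseteq s(v)$ for all $v$.
\end{definition}

For a labelled set $V$, we write $M(V)$ for $M(S)$, where
\[
S=\{(v,x,y)\in V\times I\times\Baire^\omega\mid(x,(n,t),y_n)\in P\text{ for all }(n,t)\in s(v)\}.
\]
This set is Borel by the Lusin--Novikov theorem. A point $v$ is present at $x$ exactly when $s(v)\subseteq U_x$. A countable disjoint union of labelled sets is a labelled set, and $M$ commutes with such unions.

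\begin{lemma}\label{diagonal}
Let $f:M(V)\to M(V')$ be an embedding, where $V$ and $V'$ are labelled sets. Then there is an $x\in I$ such that $U_x=K$ and $f_x$ is a matching from $V$ to $V'$. Given countably many such embeddings, one $x$ works for all of them.
\end{lemma}
\begin{proof}
The second statement follows by applying the first to the sum of the embeddings.

Fix a Borel lifting $\hat f$ of $f$, and let
\[
Q=\{(x,v,v')\mid v\text{ is present at $x$ and }f_x(v)=v'\}.
\]
A triple belongs to $Q$ if and only if there is a witness $y$ such that $\hat f(v,x,y,w)$ has first coordinate $v'$ for $\mu_x$-almost all $w$. The measure quantifier preserves Borel sets \cite[17.25]{Kechris1995}, so $Q$ is analytic. Each section $Q_x$ is a partial injection, and this property of $Q$ is $\mathbf{\Pi}^1_1$ on $\mathbf{\Sigma}^1_1$. By the first reflection theorem \cite[35.10]{Kechris1995}, there is a Borel $\hat Q\supseteq Q$ each of whose sections $\hat Q_x$ is a partial injection.

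Call $(x,v,k)$ \emph{bad} if $\hat Q_x(v)$ is defined and
\[
k\in s'(\hat Q_x(v))\setminus s(v).
\]
The set of bad triples is Borel. Let $O_0,O_1,\ldots$ enumerate the sets $\{n\}\times C$ with $C\subseteq2^\omega$ clopen. The \emph{rank} of a bad triple $(x,v,k)$ is the least $j$ such that $k\in O_j$ and $O_j\cap s(v)=\varnothing$. It exists because $s(v)$ is a partial function not containing $k$, and it is a Borel function of the triple.

Define a Borel graph on $I\times(V\sqcup K)$ by joining $(x,v)$ to $(x,k)$ whenever $k\in s(v)$ or $(x,v,k)$ is bad. Each $(x,v)$ has countably many neighbors, since labels are countable. Each $(x,k)$ has countably many neighbors, since $k$ lies in only countably many labels of $V$ and of $V'$, and $\hat Q_x$ is injective. By the Lusin--Novikov theorem, quantification over a connected component therefore preserves Borel sets.

Call a bad triple \emph{minimal} if its rank is least among the bad triples whose edges lie in the same component. Then
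\[
B=\{(x,k)\mid\text{there is no $v$ such that $(x,v,k)$ is minimal}\}
\]
is Borel. By \eqref{diag}, fix $x$ with $U_x=B_x$. We claim that no bad triple has first coordinate $x$.

Otherwise there is a minimal triple $(x,v,k)$, say of rank $j$. Then $k\notin U_x$. Suppose that some $k'\in s(v)$ is not in $U_x$. Then some triple $(x,v_1,k')$ is minimal. Since $(x,k')$ is joined to $(x,v)$, the two triples lie in the same component and have the same rank. Hence $k'\in O_j$, contrary to $O_j\cap s(v)=\varnothing$.

So $s(v)\subseteq U_x$, that is, $v$ is present at $x$. But then $\hat Q_x(v)=f_x(v)$ is also present at $x$, and
\[
k\in s'(f_x(v))\subseteq U_x.
\]
This contradiction proves the claim.

By the claim, $U_x=B_x=K$. So $f_x$ is defined on all of $V$ and equals $\hat Q_x$. Its graph is Borel, so it is a Borel injection. It is a matching because there are no bad triples at $x$.
\end{proof}

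\begin{theorem}\label{matching}
For labelled sets $V$ and $V'$, we have $M(V)\leqslant M(V')$ if and only if there is a matching from $V$ to $V'$.
\end{theorem}
\begin{proof}
A matching $\iota$ gives the Borel reduction $(v,x,y,w)\mapsto(\iota(v),x,y,w)$. The converse is Lemma~\ref{diagonal}.
\end{proof}

\section{Borel cardinals do not form a cardinal algebra}

We first refute L3. The following lemma and its proof are a version of the determinacy argument of Marks~\cite{Marks2016}.

\begin{lemma}\label{marks}
There are a standard Borel space $V$ and Borel involutions $\sigma_n:V\to V$ \textup{(}$n\in\omega$\textup{)} without fixed points such that, for every Borel $c:V\to\omega$, there are $v$ and $n$ with $c(v)=c(\sigma_nv)=n$.
\end{lemma}
\begin{proof}
Let $\Delta$ be the free product of groups $\{1,a_n\}$ of order two, $n\in\omega$. We identify its elements with reduced words. Let $V$ be the set of all $v:\Delta\to2^\omega$ with $v(\delta)\neq v(\delta a_n)$ for all $\delta$ and $n$. Define $(\sigma_nv)(\delta)=v(a_n\delta)$. Each $\sigma_n$ is an involution of $V$, and it has no fixed point since $v(a_n)\neq v(1)$.

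Let $c$ be given. For $t\in2^\omega$ and $n\in\omega$, the game $G(t,n)$ builds some $v\in V$ with $v(1)=t$. In round $r\geqslant1$, player~I chooses the values of $v$ on the words of length $r$ that begin with $a_n$. Then player~II chooses its values on the other words of length $r$. The value on a word must differ from the value on the word obtained by deleting its last letter. Player~II wins if $c(v)=n$. The game is determined, since Borel determinacy holds for arbitrary sets of moves \cite[20.5]{Kechris1995}.

Fix $t$ and suppose that I has a winning strategy in $G(t,n)$ for every $n$. Run all these strategies together: in each round, the values supplied by the other strategies serve as the move of II against the $n$th one. The resulting $v$ has $c(v)\neq n$ for all $n$, which is absurd. So for every $t$, player~II wins some $G(t,n)$. As $2^\omega$ is uncountable, there are $t\neq t'$ and $n$ such that II wins both $G(t,n)$ and $G(t',n)$.

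Play these two games against winning strategies for II, building $v$ and $v'$ respectively. Let I open with $v(a_n)=t'$ and $v'(a_n)=t$. After round $r$, the values $v(u)$ and $v'(u)$ are known for every word $u$ of length $r$ not beginning with $a_n$. In round $r+1$, let I play $v(a_nu)=v'(u)$ and $v'(a_nu)=v(u)$. These moves are legal, because the copied moves were. In the end $v'=\sigma_nv$ and $c(v)=c(v')=n$.
\end{proof}

\begin{theorem}\label{nodivision}
There are essentially countable Borel equivalence relations $E$ and $F$ such that
\[
\aleph_0\cdot E\leB2\cdot F\qquad\text{and}\qquad E\nleqslant_BF.
\]
In particular, $m\cdot E\leB m\cdot F$ for every $m\geqslant2$.
\end{theorem}
\begin{proof}
Take $V$ and $\sigma_n$ from Lemma~\ref{marks} and a Borel injection $\theta:V\to2^\omega$. Let $e_n(v)$ be the lexicographically smaller of $\theta(v)$ and $\theta(\sigma_nv)$. Then $e_n(v)=e_n(v')$ if and only if $v'\in\{v,\sigma_nv\}$. Label $V$ by $s(v)=\{(n,e_n(v))\mid n\in\omega\}$, and label $K$ by $s'(k)=\{k\}$. Let $E$ and $F$ be the relations defining $M(V)$ and $M(K)$.

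Send $(n,v)\in\omega\times V$ to $(i,(n,e_n(v)))\in2\times K$, where $i=0$ if $e_n(v)=\theta(v)$ and $i=1$ otherwise. This is a matching from $\aleph_0$ copies of $V$ to two copies of $K$. Hence $\aleph_0\cdot E\leB2\cdot F$.

Suppose that $E\leB F$. By Theorem~\ref{matching}, there is a Borel injection $\iota:V\to K$ of the form $\iota(v)=(c(v),e_{c(v)}(v))$. Choose $v$ and $n$ with $c(v)=c(\sigma_nv)=n$. Then $\iota(v)=\iota(\sigma_nv)$, although $v\neq\sigma_nv$.
\end{proof}

The next two theorems need only countable labelled sets. We identify $a\subseteq\omega$ with the label $a\times\{t_0\}$, for a fixed $t_0\in2^\omega$, and describe a labelled set by listing its labels.

\begin{theorem}\label{nointerpolation}
There are essentially countable Borel equivalence relations as follows.
\begin{enumerate}
\item $E_i\leB F_j$ for $i,j<2$, and no analytic $H$ satisfies $E_i\leB H\leB F_j$ for all $i,j<2$.
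\item $E_0\leB E_1\leB\cdots$ has upper bounds $F_0$ and $F_1$, and no analytic upper bound is below both. In particular, the sequence has no least upper bound.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $V_i$ and $V_0',V_1'$ be countably many labelled sets, and suppose that there are embeddings $f_i:M(V_i)\to H$ and $g_j:H\to M(V_j')$. Apply Lemma~\ref{diagonal} to all the maps $g_j\circ f_i$. We get an $x$ and matchings $\iota_{ij}=(g_j\circ f_i)_x$ from $V_i$ to $V_j'$. For $v\in V_i$ and $v'\in V_{i'}$,
\begin{equation}\label{agree}
\iota_{i0}(v)=\iota_{i'0}(v')\quad\text{if and only if}\quad\iota_{i1}(v)=\iota_{i'1}(v').
\end{equation}
Indeed, by Lemma~\ref{index}, each side says that the sheets $f_i\circ\varphi_{v,x}$ and $f_{i'}\circ\varphi_{v',x}$ overlap in $H$. In both parts, $E_i$ and $F_j$ will be the relations defining $M(V_i)$ and $M(V_j')$.

For (1), take
\[
V_0=\langle\{0,2\},\{1,3\}\rangle,\quad V_1=\langle\{0,3\},\{1,2\}\rangle,\quad
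V_0'=\langle\{0\},\{1\}\rangle,\quad V_1'=\langle\{2\},\{3\}\rangle.
\]
There is exactly one matching from each $V_i$ to each $V_j'$. These matchings send $\{0,2\}$ and $\{0,3\}$ to the same point of $V_0'$ and to different points of $V_1'$, contrary to \eqref{agree}.

For (2), take $V_i=\langle\omega\setminus i\rangle$ for $i\in\omega$, $V_0'=\langle\varnothing\rangle$, and $V_1'=\langle\omega\setminus n\rangle_{n\in\omega}$. There are matchings from $V_i$ to $V_{i+1}$, to $V_0'$ and to $V_1'$. As $V_0'$ is a singleton, \eqref{agree} makes all the $\iota_{i1}$ take the same value $\omega\setminus n$. Then $\omega\setminus n\subseteq\omega\setminus i$ for all $i$, which is absurd.
\end{proof}

\begin{theorem}\label{norefinement}
The refinement postulate fails for the Borel cardinals of essentially countable Borel equivalence relations, even if analytic summands are allowed. So neither the Borel nor the analytic equivalence relations give a cardinal algebra.
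\end{theorem}
\begin{proof}
Let $B=M(\langle\{0\}\rangle)$ and $C=M(\langle\varnothing\rangle)$. Since $B\leqslant C$, we have
\[
\aleph_0\cdot C+B\sim\sum_{n\in\omega}C.
\]
If VI held, there would be spaces $A_n,B_n$ with $B\sim\sum_nB_n$ and $C\sim A_n+B_n$ for all $n$. Fix embeddings
\[
e:B\to\sum_nB_n,\qquad f_n:C\to A_n+B_n,\qquad g_n:A_n+B_n\to C.
\]
Since $A_n\leqslant C$ and $B_n\leqslant B$, there is also an embedding $h_n:A_n+B_n\to C+B$ that sends $A_n$ into $C$ and $B_n$ into $B$.

Apply Lemma~\ref{diagonal} to the maps $h_n\circ f_n$ to obtain $x$. Since $U_x=K$, there are $x$-sheets $\varphi$ in $C$ and $\psi$ in $B$. A matching cannot send the label $\varnothing$ to the label $\{0\}$. Hence, for every $n$, almost all values of $f_n\circ\varphi$ lie in $A_n$. By ergodicity, there is an $n$ such that almost all values of $e\circ\psi$ lie in $B_n$.

Thus $A_n+B_n$ has two $x$-sheets that do not overlap. Composing them with $g_n$, we get two such sheets in $C$. This contradicts Lemma~\ref{index}, as only one index is available.
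\end{proof}

By Theorem~\ref{nointerpolation}(1), the Borel equivalence relations form neither an upper nor a lower semilattice. The countable ones satisfy L4, so they need a different argument.

\begin{theorem}\label{nolattice}
There are two countable Borel equivalence relations that have neither a greatest lower bound nor a least upper bound among the countable Borel equivalence relations.
\end{theorem}
\begin{proof}
Fix a Borel bijection $x\mapsto T_x$ from $I$ onto the set of trees on $\omega$. We use the following known fact.
\begin{equation}\label{trees}
\parbox{0.82\textwidth}{There is no Borel $D\subseteq I$ such that $x\in D$ whenever $T_x$ has exactly one infinite branch, and $x\notin D$ whenever $T_x$ has none.}
\end{equation}
Indeed, every Borel subset of $\Baire$ is the injective projection of a closed subset of $\Baire^2$. It would therefore be a continuous preimage of $\{T_x\mid x\in D\}$, and the Borel hierarchy would collapse.

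We define two spaces of the form $M(S)$ with $Y$ a singleton. In $A$, there is a single index, present at every $x$. We write $\varphi_x$ for its sheet and $A_x$ for the range of $\varphi_x$. In $B$, the indices are the points $b\in\Baire$, and $b$ is present at $x$ if it is a branch of $T_x$. Both spaces come from countable Borel equivalence relations.

Suppose that $G$ is a greatest lower bound. By the Lusin--Novikov theorem, an embedding between quotients by countable Borel equivalence relations has a Borel range and a Borel inverse. So we may assume that $G$ is a Borel subset of $A$. Let $D$ be the Borel set of all $x$ such that almost all values of $\varphi_x$ lie in $G$. If $x\in D$, then $G$ has an $x$-sheet. So does $B$, and hence $T_x$ has a branch. Conversely, if $T_x$ has a branch, then $A_x\leqslant A,B$, so $A_x\leqslant G$. By Lemma~\ref{rigid}, $x\in D$. This contradicts \eqref{trees}.

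Suppose that $H$ is a least upper bound. Fix embeddings $f:A\to H$, $g:B\to H$ and $h:H\to A+B$. Let $D_0$ be the Borel set of all $x$ such that almost all values of $h\circ f\circ\varphi_x$ lie in $B$. Let $D_1$ be the set of all $x$ such that, for some branch $b$ of $T_x$, almost all values of $h\circ g\circ\varphi_{b,x}$ lie in $A$. Such a $b$ is unique, since $(h\circ g)_x$ is injective. So $D_1$ is an injective projection of a Borel set, and is Borel. For every $x\in D_0\cup D_1$, the tree $T_x$ has a branch.

Now let $T_x$ have exactly one branch $b$. Then $B+(A\setminus A_x)$ is an upper bound of $A$ and $B$, and any two of its $x$-sheets overlap. Since $H$ embeds into it, $f\circ\varphi_x$ and $g\circ\varphi_{b,x}$ overlap in $H$. Their compositions with $h$ have the same index, so $x\in D_0\cup D_1$. Again this contradicts \eqref{trees}.
\end{proof}

\section{Concluding remarks}

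The analogue of Truss's question for Borel cardinals thus has the answer that Jin and Shen found for surjective cardinals: finite refinement and the remainder postulate hold, and countable refinement does not. Of the laws L1--L5, exactly L1 and L2 extend to all Borel equivalence relations. These results concern Borel reducibility, and they do not settle the two problems about surjective cardinals posed at the end of~\cite{JinShen}.

Several questions remain. Corollary~\ref{laws} applies to all orbit equivalence relations of Polish group actions, but we do not know whether L3 holds for those that are not Borel. The only use of analyticity in Section~2 is through separation, so it is natural to ask whether L1 holds for coanalytic equivalence relations. Finally, Theorem~\ref{matching} suggests the problem of determining all universal sentences about $+$ and $\leB$ that are true of Borel equivalence relations.

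\end{document}
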